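\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\ISA}{\mathrm{ISA}}
\newcommand{\BWT}{\mathrm{BWT}}
\newcommand{\LCP}{\mathrm{LCP}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\beg}{\mathrm{beg}}

\begin{document}
\setlist{itemsep=0ex,parsep=1pt,topsep=2pt}

\title{Optimal Construction of the Run-Length BWT\\ and the $r$-Index from LZ77}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to compute the run-length Burrows--Wheeler transform (BWT) of a
text of length $n$ from its LZ77 parsing in $\bigO(\delta\log^2 n)$ expected
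time. Here $\delta$ is the substring complexity of the text, which is at most
the number $z$ of LZ77 phrases. The previous bound, due to Kempa and Kociumaka
(FOCS 2020), is $\bigO(z\log^8 n)$. The BWT can have $\Omega(\delta\log^2 n)$
runs whenever $n^{\epsilon}\le\delta\le n^{1-\epsilon}$, so throughout this
range our running time is optimal in the worst case. The algorithm also returns
the suffix array and LCP values at all run boundaries. It therefore builds the
$r$-index and the compressed PLCP array within the same bound. For a packed,
uncompressed text over an alphabet of size $\sigma$, we obtain these structures
in $\bigO(n/\log_\sigma n+\delta\log^2 n)$ expected time.
\end{abstract}

\section{Introduction}

A text index is a data structure that finds the occurrences of a query pattern
in a fixed text $T$ of length $n$. The FM-index~\cite{FM} and the compressed
suffix array~\cite{GV} do so in space proportional to that of the text. This is
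still too much for collections of genomes or of versioned documents, which are
so repetitive that they compress by orders of magnitude.

Two compressed representations are central to work with such data. The LZ77
parsing~\cite{LZ77}, whose size we denote by $z$, is the usual choice for
storage. The run-length encoding of the Burrows--Wheeler transform~\cite{BW}
(RLBWT), whose size we denote by $r$, is the usual choice for searching.
Together with the suffix array values at the ends of its runs, it forms the
$r$-index of Gagie et al.~\cite{GNP}, which counts and locates patterns in
$\bigO(r)$ space. Both sizes are governed by the substring complexity
$\delta\le z$~\cite{RRRS,KNP}. We have $z=\bigO(\delta\log n)$ and, by a theorem
of Kempa and Kociumaka~\cite{KK20}, $r=\bigO(\delta\log^2 n)$. Both bounds are
tight for $n^{\epsilon}\le\delta\le n^{1-\epsilon}$.

The time needed to build these indexes has remained far above their size.
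Kempa~\cite{Kempa} showed that, for a packed text, the BWT can be computed in
$\bigO(n/\log_\sigma n+r\log^7 n)$ time and the permuted LCP (PLCP) array in
$\bigO(n/\log_\sigma n+r\log^{11}n)$ time. He asked for smaller exponents. For
arbitrary texts, $\bigO(n\log\sigma/\sqrt{\log n})$ time is
possible~\cite{KK19}, and going below this bound is tied to counting inversions
and to dictionary matching~\cite{KK19,KK25}.

All of these algorithms read the whole text, whereas a highly repetitive text
is normally available in compressed form. The conversion from LZ77 to RLBWT by
Policriti and Prezza~\cite{PP} needs little space but takes $\Omega(n)$ time.
The first conversion in compressed time is the randomized
$\bigO(z\log^8 n)$-time algorithm of Kempa and Kociumaka~\cite{KK20}. The same
authors later gave a deterministic $\bigO(\delta\log^7 n)$-time construction of
a different index, which supports suffix array queries in optimal
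space~\cite{KK23}.

\paragraph*{Our Contribution}

We close the gap between the time of the conversion and the worst-case size of
its output.

\begin{theorem}\label{thm:intro}
Given the LZ77 parsing of a text of length $n$ and substring complexity
$\delta$, we can compute its RLBWT, its $r$-index, and its irreducible LCP
values in $\bigO(\delta\log^2 n)$ expected time.
\end{theorem}

The algorithm never errs, and phrases may overlap their sources. For every
constant $\epsilon>0$ and every $\delta$ between $n^\epsilon$ and
$n^{1-\epsilon}$, some texts need $\Omega(\delta\log^2 n)$ time merely to list
the runs. In terms of $z$, the running time drops from $\bigO(z\log^8 n)$ to
$\bigO(z\log^2 n)$. We also accept any LZ77-like parsing or grammar of size $s$,
at an extra cost of $\bigO(s\log n)$. For packed texts, this replaces both
additive terms of~\cite{Kempa} by $\bigO(\delta\log^2 n)$, where
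$\delta=\bigO(r)$.

\paragraph*{Techniques}

The outer scheme is that of~\cite{KK20}. We sort the suffixes by prefixes of
geometrically growing length. At each length, most of the work reduces to a
wavelet tree over the contexts of a locally consistent sample of positions. To
reach the optimal bound, we can spend only $\bigO(\delta\log n)$ time per
length, which in the worst case is constant time per run. Four ingredients make
this possible.
\begin{itemize}
\item We represent each context by its lexicographically smallest and largest
occurrence. A run boundary then appears directly as a pair of sampled suffixes.
\item We find these pairs, with their exact positions in the BWT, by one sweep
with a link--cut tree~\cite{ST}.
\item We choose the prefix lengths at random, so that only $\bigO(\delta)$
strings per length require logarithmic-time operations.
\item We handle periodic suffixes by one structure that serves all lengths.
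\end{itemize}

Several tools are borrowed. The sample comes from restricted
recompression~\cite{KRRW}, analyzed in terms of $\delta$ as in~\cite{KNP}. Its
construction adapts the concatenation procedure of~\cite{GKKLS}. The order of
periodic suffixes is the one used in~\cite{KK19,KK20,KK23}. Viewing
alternations in a tree as changes of preferred children is familiar from
Wilber's bound for search trees~\cite{Wilber}.

\section{Preliminaries}

We work on a word RAM with words of $\Theta(\log n)$ bits. The text $T[1..n]$,
$n\ge2$, consists of integers of magnitude $n^{\bigO(1)}$. Its last letter is a
unique smallest letter $\$$. We also put $T[0]=\$$. Position $x$ names both a
letter and the gap before it. A fragment $T[x..y)$ that reaches outside $[0..n]$
is truncated. By $\lcp(j,j')$ we denote the length of the longest common prefix
of the suffixes $T[j..n]$ and $T[j'..n]$. When we speak of the order, or of the
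smallest or largest element, of a set of positions, we refer to the
lexicographic order of their suffixes.

The suffix array $\SA[1..n]$ lists the positions $1,\dots,n$ in this order, and
$\ISA$ is its inverse. Further, $\BWT[t]=T[\SA[t]-1]$ and
$\LCP[t]=\lcp(\SA[t-1],\SA[t])$. For a string $D$, let $\beg(D)$ be the number
of suffixes of $T[1..n]$ that are smaller than $D$. An index $t\ge2$ is a
\emph{run boundary} if $\BWT[t-1]\ne\BWT[t]$. In that case $\LCP[t]$ is called
\emph{irreducible}, and the \emph{record} of $t$ is the tuple
\[
  (t,\ \SA[t-1],\ \SA[t],\ \LCP[t],\ \BWT[t-1],\ \BWT[t]).
\]
There are $r-1$ run boundaries. Our goal is to compute their records.

An \emph{LZ77-like parsing} cuts the text into phrases. Each phrase is a single
letter or a copy of a fragment that starts earlier. The LZ77 parsing is the
greedy one. A grammar of size $s$ yields an LZ77-like parsing of size $\bigO(s)$
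in linear time~\cite{Rytter}. Let $d_L$ be the number of distinct length-$L$
substrings of $T[0..n]$, and let $\delta=\max_L d_L/L$. The extra letter $T[0]$
changes $\delta$ by at most one. We have $\delta=\bigO(\min(z,r))$ and
$z=\bigO(\delta\log n)$; see~\cite{KNP}.

\begin{theorem}[\cite{KK20}]\label{thm:r}
Every text satisfies $r=\bigO(\delta\log(2\delta)\log n)$. For every constant
$\epsilon>0$ and all $N^\epsilon\le\Delta\le N^{1-\epsilon}$, there is a text
with $n=\Theta(N)$, $\delta=\Theta(\Delta)$, and $r=\Omega(\delta\log^2 n)$.
\end{theorem}

\begin{theorem}[\cite{GKKLS}]\label{thm:strings}
A collection of strings of total length $n^{\bigO(1)}$ can be maintained so
that adding a single letter, the concatenation of two members, or a prefix or
suffix of a member takes $\bigO(\log n)$ time with high probability. The
lexicographic order of two members and the length of their longest common
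prefix are found in $\bigO(1)$ time. The answers are always correct.
\end{theorem}

We assume below that the time bounds of Theorem~\ref{thm:strings} are met. The
unlikely event that they are not is handled at the end of
Section~\ref{sec:bwt}.

We also use \emph{persistent trees}~\cite{DSST}. Given $m$ weighted points in
the plane, insert them by second coordinate into a persistent balanced tree
keyed by the first coordinate. This takes $\bigO(m\log m)$ time. Afterwards,
among the points with second coordinate at most any given value, we can find
range sums, predecessors, and successors in $\bigO(\log m)$ time.

\section{Augmenting the LZ77 Parsing}\label{sec:augment}

In this section we turn an LZ77-like parsing with $s$ phrases into
$\bigO(\log n)$ weighted samples of text positions, each of expected size
$\bigO(\delta)$.

\subsection{A Hierarchy of Blocks}

Let $\ell_k=(8/7)^{\lfloor k/2\rfloor}$ and
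$\alpha_k=\sum_{j<k}\lfloor\ell_j\rfloor\le16\ell_k$. Let $H=\bigO(\log n)$ be
the least multiple of $32$ with $\ell_H>n+1$. We partition a string $S$ into
\emph{blocks} on each of the levels $0,\dots,H$. Every block has a
\emph{symbol}, and every symbol has an independent fair coin. The same coins are
used for all strings. On level $0$, the blocks and their symbols are the letters.

Round $k$ produces level $k+1$ from level $k$. A level-$k$ block is
\emph{active} if its length is at most $\ell_k$. The boundary between two
adjacent active blocks is removed in two cases:
\begin{itemize}
\item $k$ is even and their symbols are equal;
\item $k$ is odd and their coins are $0$ and $1$, in this order.
\end{itemize}
A new block is thus a single old block, a \emph{pair}, or a \emph{power} $A^t$
with $t\ge2$. Its symbol records $k$ and the symbols of its parts. We call $A$
the \emph{base} of the power and write $|A|$ for the number of letters in it.
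The two ends of $S$ are boundaries on every level. This construction is
restricted recompression. We include the proofs of its properties for
completeness.

\begin{lemma}[cf.~\cite{KRRW,KNP}]\label{lm:blocks}
The following hold on every level $k$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $S[x-\alpha_k..y+\alpha_k)=S'[x'-\alpha_k..y'+\alpha_k)$ and
neither fragment is truncated. Then, on all levels up to $k$, the boundaries in
$[x..y]$ and in $[x'..y']$ agree up to the shift, and so do the symbols of the
blocks between them.
\item A fixed interval of length $\lambda$ contains at most $2+4\lambda/\ell_k$
level-$k$ boundaries in expectation.
\item A level-$k$ block longer than $2\ell_k$ was created as a power whose base
has length at most $\ell_k$, and it has not changed since.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on $k$. The level-$k$ blocks contained within distance
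$\lfloor\ell_k\rfloor$ of a boundary show whether both its neighbors are active
and, if so, what their symbols are. Hence they decide whether it is removed.

(b) After an even round, adjacent active blocks have distinct symbols. Suppose
that the interval then contains $N$ boundaries, and let $\ell$ be the current
threshold. At least $N-2-2\lambda/\ell$ of them separate two active blocks. The
odd round removes each of these with probability $1/4$, leaving at most
$\frac34N+\frac12+\frac{\lambda}{2\ell}$ in expectation. If the expectation of
$N$ is at most $2+4\lambda/\ell$, this gives $2+4\lambda/(\frac87\ell)$. The
claim follows by induction.

(c) A pair created in round $j\le k$ has length at most $2\ell_j\le 2\ell_k$.
\end{proof}

We often combine (a) and (c). If $y-x>2\ell_k$ and $[x..y]$ contains no
level-$k$ boundary, then in both strings this interval lies in a power. The two
powers have the same base, and its copies are aligned in the same way.

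The \emph{window} of radius $R$ around a position $a$ is the pair
$(T[a-R..a),\,T[a..a+R))$. A truncated window occurs around one position only.

\begin{lemma}\label{lm:windows}
Let $R=\lceil c\ell_k\rceil$ for a constant $c\ge16$. There are $\bigO(\delta)$
intervals of length $\bigO(\ell_k)$, independent of the coins, that contain the
leftmost position of every window of radius $R$. Consequently, the expected
number of distinct such windows around level-$k$ boundaries of $T[0..n]$ is
$\bigO(\delta)$.
\end{lemma}

\begin{proof}
Two intervals cover the positions within distance $2R$ of the ends. From the
other leftmost positions choose a maximal subset with pairwise distances at
least $R$. Let $m$ be its size. For a chosen $a$ and $a-2R<x\le a-R$, the
fragment $T[x..x+3R)$ contains the window of $a$, so it is a leftmost occurrence
too. These $mR$ fragments are therefore distinct strings. Hence
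$mR\le d_{3R}\le3R\delta$, which proves the first claim. By
Lemma~\ref{lm:blocks}(a), a window that occurs around a boundary occurs only
around boundaries. The second claim now follows from Lemma~\ref{lm:blocks}(b).
\end{proof}

\subsection{Computing the Hierarchy}

We store the hierarchy as the list of its level-$H$ blocks together with the
directed acyclic graph of symbols. Symbols are named by hashing, and each stores
its length and its coin. The blocks containing a given position are found by
one descent, in $\bigO(\log n)$ time.

\begin{lemma}\label{lm:build}
The hierarchy of $T[0..n]$ can be computed in $\bigO(s\log n)$ expected time.
\end{lemma}

\begin{proof}
We process the phrases from left to right. Each step passes from a prefix $S$
to a longer prefix $S'$ in $\bigO(\log n)$ expected time.

Call a single block, or a group of consecutive parts of one power, a
\emph{piece}. A piece takes $\bigO(1)$ words. Suppose that we have a partition
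of $S'$ into pieces of its hierarchy. We can then complete the hierarchy by
applying round $k=0,1,\dots$ to each maximal stretch of level-$k$ pieces. This is
correct because pieces of higher levels begin and end at boundaries that survive
round $k$. The time is linear in $H$, the number of pieces, and the number of
blocks above the pieces.

A level-$k$ block is \emph{safe} for a fragment if it lies inside it, at
distance at least $\alpha_k$ from both ends. By Lemma~\ref{lm:blocks}(a), it is
a block with the same symbol in every occurrence of the fragment, in any string.
The maximal safe blocks partition the fragment. Below level $H$, the parent of
such a level-$k$ block comes within distance $\alpha_{k+1}$ of an end of the
fragment. By Lemma~\ref{lm:blocks}(b), the maximal safe blocks thus form
$\bigO(\log n)$ pieces in expectation. We find them in $\bigO(\log n)$ expected
time by descending through the unsafe blocks.

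\emph{Non-overlapping phrase.} Let $S'=SF$, where $F$ is a letter or a fragment
of $S$. We take the maximal safe blocks of $S$ and of $F$ as pieces. A level-$k$
block above them is safe for neither part. It therefore comes within distance
$\alpha_k$ of $0$, $|S|$, or $|S'|$. There are $\bigO(1)$ such blocks per level
in expectation.

\emph{Overlapping phrase.} Let $p$ be the distance to the source and put
$x=|S|-p$. Then $S'$ has period $p$ from position $x$ on. If $|S'|\le x+100p$,
then $\bigO(1)$ non-overlapping copies suffice. Otherwise we use $\bigO(1)$ of
them to build $Q=S'[0..x+100p)$. Let $k$ be the first level with $\ell_k\ge p$,
so that $\alpha_k<19p$. By Lemma~\ref{lm:blocks}(a), on levels up to $k$ the
blocks of $S'$ repeat with period $p$ between $x+19p$ and $|S'|-19p$.

Let $j\le k$ be the highest level on which $Q$ has a boundary
$y\in[x+40p..x+41p)$. Let $y'\le|S'|-40p$ be the rightmost position congruent to
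$y$ modulo $p$. Level $j$ of $S'[y..y')$ has the form $\pi^t$, for a sequence
of symbols $\pi$ that we read from $Q$. To the left of $y$, we use the maximal
blocks among those that are safe for $Q$ and end by $y$. The last $60p$ letters
of $S'$ occur in $Q$. To the right of $y'$, we use the maximal blocks among
those that are safe for this fragment and start at $y'$ or later. The counts are
as before, because on each level only two more blocks, those around $y$ and
$y'$, are involved.

If $j<k$, then round $j$ removes all boundaries inside $\pi^t$, so it is one
piece. If $j=k$, we keep it implicit. In every round $h\ge k$, the decisions
inside $\pi^t$ are periodic, since they depend only on adjacent symbols. If all
its inner boundaries are removed, it is a piece. Otherwise we make at most one
period explicit at each end, so that the rest begins and ends at surviving
boundaries. We then apply the round to one period of the rest. When fewer than
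three periods remain, we make all of them explicit. The blocks touched in this
way in round $h$ lie within distance $\bigO((h-k+1)p)=\bigO(\ell_h)$ of $x$ or
$|S'|$. Their expected number is $\bigO(1)$ per round.
\end{proof}

\subsection{Comparison Support}

\begin{lemma}\label{lm:load}
After $\bigO(s\log n+\delta\log^2n)$ expected preprocessing time, any fragment
of $T[0..n]$, or its reversal, can be added to the collection of
Theorem~\ref{thm:strings} in $\bigO(\log n)$ time.
\end{lemma}

\begin{proof}
It suffices to add $T[0..n]$; its reversal is symmetric. We add the expansions
of the symbols of its hierarchy from the bottom up. A pair needs one
concatenation. A power $A^t$ is a prefix of $A^{2^j}$ with
$j=\lceil\log t\rceil$. The strings $A^{2^j}$ are obtained by doubling and are
shared by all powers of $A$.

We show that each operation is determined, up to $\bigO(1)$ choices, by a level
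$k$ and a window of radius $\bigO(\ell_k)$ around a level-$k$ boundary. By
Lemma~\ref{lm:windows}, there are then $\bigO(\delta\log n)$ operations in
expectation. A pair or a power is still a block on the first level $k$ after its
creation on which its length is at most $2\ell_k$. The window around its start
determines it.

Next consider a doubling step that produces $A^{2^j}$, where $A$ has level $h$.
The text contains a power of $A$ longer than $\lambda=2^{j-1}|A|$. If
$\lambda\le4\ell_h$, the window around the level-$h$ boundary after its first
$2^{j-1}$ copies determines $A$ and $j$. Otherwise let $k>h$ be the last level
with $4\ell_k<\lambda$. The power is a level-$k$ block, and the window around
its start determines $A$. Since $\lambda=\Theta(\ell_k)$, there are $\bigO(1)$
choices for $j$.
\end{proof}

From now on, we can sort $m$ fragments in $\bigO(m\log n)$ time. Afterwards we
can compare any two of them, and find their longest common prefix, in constant
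time.

\subsection{Weighted Samples}\label{sec:samples}

We divide the levels into \emph{stages} $i=0,\dots,I$, where $I=H/32$. The blocks
of stage $i$ are those of level $32i$. Their boundaries are the \emph{anchors}
of the stage. Put $\tau_i=\ell_{32i}$ and $R_i=\lceil4000\tau_i\rceil$. Note
that $8\tau_i<\tau_{i+1}<9\tau_i$.

A \emph{class} of stage $i$ is a maximal set of its anchors with equal windows
of radius $R_i$. The \emph{sample} $X_i$ contains the smallest and the largest
member of every class. The smallest member gets the size of the class as its
weight. The largest, if different, gets weight $0$. Shifting all members of a
class by the same offset within their window preserves their order. By
Lemma~\ref{lm:windows}, the expected size of $X_i$ is $\bigO(\delta)$.

\begin{lemma}\label{lm:samples}
All samples $X_i$ can be computed in $\bigO(s\log n+\delta\log^2 n)$ expected
time.
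\end{lemma}

\begin{proof}
One pass over the graph of symbols gives, for every symbol, the number of its
occurrences and the position of one of them. The classes of stage $I$ are
singletons. We show how to derive $X_i$ from $X_{i+1}$.

Consider a block of stage $i+1$ that is longer than $2\tau_{i+1}$. It is a
power. Call a copy of its base \emph{deep} if it is at distance at least $2R_i$
from both ends of the block. An anchor $a$ of stage $i$ is \emph{deep} if $T[a]$
lies in a deep copy. We \emph{attach} every other anchor of stage $i$ to the
nearest anchor of stage $i+1$, breaking ties to the left. The distance between
the two is at most $2R_i+\tau_{i+1}$. By Lemma~\ref{lm:blocks}(a), the window of
radius $R_{i+1}$ around an anchor determines the offsets of the anchors attached
to it. It also contains their windows of radius $R_i$.

The window of a deep anchor lies inside its power. It is therefore determined by
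the base and by the offset within the base. Conversely, it determines both, by
Lemma~\ref{lm:blocks}. The total number of deep copies of each base is obtained
from the occurrence counts, in constant time per symbol.

We form a list of weighted candidates. For each $x\in X_{i+1}$, we list the
anchors attached to $x$, with the weight of $x$. For each base that has deep
copies, we list the anchors in one such copy, with the number of deep copies as
their weight. We then group the candidates by window. The total weight of each
group is the size of the corresponding class.

We claim that each group contains the two extreme members of its class. Inside a
fragment with period $p$, the suffixes at positions $a,a+p,a+2p,\dots$ form a
monotone sequence. So a deep anchor lies, in lexicographic order, between the
corresponding anchors of the nearest non-deep copies on its two sides. The
windows of these two anchors still lie inside the power, so all three belong to
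one class. Thus the smallest member $a$ of a class is not deep, and it is
attached to some $x$. This $x$ is the smallest member of its own class, because
a smaller one would have a smaller member of the class of $a$ attached to it.
Hence $a$ is a candidate. The largest member is symmetric.

Each candidate costs $\bigO(\log n)$ time. The deep candidates have distinct
windows. The other candidates are at most twice as many as the anchors attached
to the leftmost members of the classes of stage $i+1$. By
Lemma~\ref{lm:windows}, those anchors lie in $\bigO(\delta)$ fixed intervals of
length $\bigO(\tau_i)$. So there are $\bigO(\delta)$ candidates per stage in
expectation.
\end{proof}

\section{Construction of BWT}\label{sec:bwt}

In this section we use the samples to compute the records of all run boundaries
in $\bigO(\delta\log^2n)$ expected time.

\subsection{Algorithm Overview}

Put $L_0=0$. For $i\ge1$, choose $L_i$ uniformly from the integers in
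$[100\tau_i,200\tau_i]$. Then $L_i<L_{i+1}\le1800\tau_i$ and $L_I>n$. Stage
$i<I$ will find the run boundaries $t$ with $L_i\le\LCP[t]<L_{i+1}$.

A string is \emph{left-special} if it has two occurrences in $T[1..n]$ that are
preceded by different letters. Such a string does not contain $\$$, and its
prefixes are left-special too.

\begin{lemma}\label{lm:special}
The expected number of left-special strings of length $L_i$ is $\bigO(\delta)$.
\end{lemma}

\begin{proof}
All length-$L$ substrings of $T[0..n]$, with at most one exception, can be
extended to the left. So at most $d_{L+1}-d_L+1$ of them are left-special. For
$i\ge1$, the sum of these bounds over the $\Theta(\tau_i)$ possible values of
$L_i$ telescopes to $\bigO(\delta\tau_i)$. The case $i=0$ is trivial.
\end{proof}

Let $D$ be a substring of length $L_i$ that does not contain $\$$. Its
\emph{children} are the strings $T[j..j+L_{i+1})$, where $j\in[1..n]$ ranges over
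the occurrences of $D$. For a child $E$ and a letter $c$, let $O(c,E)$ be the set
of occurrences of $E$ that are preceded by $c$. A \emph{summary} of $D$ is a set
$Y\subseteq[1..n]$ with nonnegative weights such that, for every nonempty
$O(c,E)$,
\begin{itemize}
\item the total weight of $Y\cap O(c,E)$ is $|O(c,E)|$, and
\item $Y$ contains the smallest and the largest element of $O(c,E)$.
\end{itemize}
The set $Y$ may also contain positions at which $D$ does not occur. Let
$\rank_Y(Z)$ be the total weight of the elements of $Y$ whose suffixes are
smaller than the string $Z$. For every child $E$, we have
\begin{equation}\label{eq:beg}
  \beg(E)=\beg(D)+\rank_Y(E)-\rank_Y(D).
\end{equation}
A \emph{switch} of $Y$ is a pair $(u,u')$ of lexicographically consecutive
elements with $T[u-1]\ne T[u'-1]$. Its \emph{offset} is the total weight of the
elements up to and including $u$.

\begin{lemma}\label{lm:switch}
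Let $Y$ be a summary of $D$. Consider its switches $(u,u')$ in which both
suffixes start with $D$.
\begin{enumerate}[label=(\alph*)]
\item Those with $\lcp(u,u')<L_{i+1}$ are exactly the pairs $(\SA[t-1],\SA[t])$
such that $t$ is a run boundary, both suffixes start with $D$, and
$\LCP[t]<L_{i+1}$. If the switch has offset $\omega$, then
$t=\beg(D)+\omega-\rank_Y(D)+1$.
\item A child of $D$ is left-special if and only if it is a common prefix of the
two suffixes of some such switch.
\end{enumerate}
\end{lemma}

\begin{proof}
The occurrences of the children form consecutive ranges of the suffix array. The
set $Y$ contains both ends of each range, and its weight in each range equals
the length of the range. Two occurrences of $D$ lie in different ranges exactly
when their longest common prefix is shorter than $L_{i+1}$. Two such occurrences
are therefore consecutive in $Y$ if and only if they are consecutive in $\SA$.
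This proves (a), including the formula for $t$.

A child is left-special if and only if the elements of $Y$ in its range are not
all preceded by the same letter. This proves (b).
\end{proof}

It remains to provide summaries whose switches can be listed quickly.

\subsection{Three Types of Strings}

Fix a stage $i$ and write $\alpha=\alpha_{32i}\le16\tau_i$. For $i\ge1$, a block
of stage $i$ is \emph{long} if its length is at least $L_i/2\ge50\tau_i$. A long
block is a power whose base has some length $p\le\tau_i$. Its \emph{extension}
is the maximal fragment with period $p$ that contains it. The extension does not
contain $\$$.

\begin{lemma}\label{lm:extension}
The extension of a long block exceeds it by fewer than $\alpha$ letters on each
side.
\end{lemma}

\begin{proof}
Suppose that the block starts at $x$ and the period extends $\alpha$ letters to
the left of $x$. The windows of radius $\alpha$ around $x$ and $x+p$ are then
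equal. So $x+p$ is an anchor inside the block, a contradiction. The right end is
symmetric.
\end{proof}

Let $j$ be an occurrence of $D$. If $[j+\alpha..j+L_i-\alpha]$ contains an
anchor, we call $D$ \emph{anchored}. This includes the empty string at stage
$0$. Otherwise this interval, whose length is at least $L_i/2$, lies in a long
block. We call $D$ \emph{headed} if the extension of that block starts after
$j$, and \emph{periodic} if it does not.

By Lemma~\ref{lm:blocks}, the type does not depend on the occurrence. Neither do
the offsets of the anchors in this interval, the base of the long block, the
alignment of its copies, or, for a headed string, the offset at which the
extension starts. Given $j$, we find the type and the relevant parameters in
$\bigO(\log n)$ time.

\subsection{Anchored and Headed Strings}\label{sec:anchored}

Remove the positions $0$ and $n+1$ from $X_i$; their classes are singletons.
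Suppose that $D$ is anchored, and that its occurrences have an anchor at offset
$d$. Put
\begin{equation}\label{eq:Y}
  Y=\{a-d : a\in X_i,\ T[a-d..a)\text{ is the length-$d$ prefix of }D\},
\end{equation}
with weights inherited from $X_i$. For an occurrence $j$ of $D$, the window of
the anchor $j+d$ covers $T[j-1..j+L_{i+1})$. So every $O(c,E)$, shifted by $d$,
is a union of classes. Thus $Y$ is a summary of $D$.

For headed strings we use a second set $X_i'$. Take the elements of $X_i$ at
which a long block starts, and move each of them, with its weight, to the start
of the extension. All members of a class behave alike in this operation. By
Lemma~\ref{lm:extension}, each moves by less than $\alpha$, and distinct long
blocks give distinct positions. Let $d$ be the offset in $D$ at which the
extension starts. Then \eqref{eq:Y}, with $X_i'$ in place of $X_i$, defines a
summary of $D$ for the same reason as before.

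The next lemma lists the switches of all these summaries at once.

\begin{lemma}\label{lm:sweep}
Let $X$ be $X_i$ or $X_i'$, and let $m=|X|$. In $\bigO(m\log n)$ time we can
compute the sorted lists of switches of all summaries \eqref{eq:Y} defined by
$X$, with their offsets and preceding letters. Afterwards, given an occurrence
of $D$, we can locate its list in $\bigO(\log n)$ time. For fragments $Z$
starting with $D$, we can evaluate $\rank_Y(Z)$ in $\bigO(\log n)$ time.
\end{lemma}

\begin{proof}
Sort $X$ by suffixes. Also build the compacted trie of the reversed strings
$T[a-R_i..a)$, $a\in X$, with a separate leaf for every element and with the
first letter of every edge. This takes $\bigO(m\log n)$ time. The elements used
in \eqref{eq:Y} form an interval of leaves, which we find by binary search.
Their order in $Y$ is their order in $X$. A persistent tree therefore evaluates
$\rank_Y$.

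The set $Y$ has switches only if its interval is that of a branching node $v$ at
string depth $d$. They are then the pairs of leaves below $v$ that are
consecutive in suffix order and lie below different children of $v$.

Visit the leaves in suffix order. Let every node remember the child that contains
the most recently visited leaf below it. A switch at $v$ occurs exactly when a
visit replaces one remembered child of $v$ by another. The edges to remembered
children are the solid edges of a link--cut tree, and a visit is an
\emph{expose} operation. With the splay-tree implementation~\cite{ST}, $m$ such
operations take $\bigO(m\log m)$ time in total, including all changes of solid
edges.

At the moment when the solid edge of $v$ changes, $v$ is the root of its splay
tree, and the solid path below $v$ is its right subtree. Let every node store
the weight of the visited leaves below its non-solid children. A leaf stores its
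own weight, which we add just after exposing it. Let every splay subtree store
the sum of these values and its deepest trie node. These fields are maintained
in constant time per rotation and per change of a solid edge. They give the last
leaf visited below $v$ and the total weight visited below $v$ so far. These are
the first element and the offset of the switch. Its two letters are the first
letters of the old and the new solid edge.
\end{proof}

\subsection{Periodic Strings}\label{sec:periodic}

A long block may stay unchanged for many stages, and it may contain many
occurrences of $D$. We therefore process it only once and keep its positions
implicit.

A long block of stage $i$ is \emph{registered} at this stage if it is shorter
than $L_{i+1}/2$. A longer one is inactive in all rounds before stage $i+1$, and
it is long at that stage too. Hence every long block of stage $i$ is registered
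at exactly one stage $i'\ge i$.

Two registered blocks with the same base and the same extension coincide. Indeed,
they overlap by Lemma~\ref{lm:extension}, and they were created in the same
round, because a symbol records its level.

For every stage $i$ and every element of $X_i$ at which a block registered at
stage $i$ starts, we put the extension of that block on the list of its base.
The extension gets the weight of the element. The lists have total expected
length $\bigO(\delta\log n)$.

Fix a base $A$ and let $p=|A|$. For a listed extension $\rho=T[x..y)$, let
$x_0\in(x-p..x]$ be congruent modulo $p$ to the start of its block. Write
\[
  x-x_0=s_\rho,\qquad y-x_0=q_\rho\,p+\theta_\rho\quad(0\le\theta_\rho<p).
\]
For a \emph{phase} $\varphi\in[0..p)$, we define a weighted set $Y_{A,\varphi}$,
divided into \emph{layers} $q\ge2$. The extension $\rho$ contributes to layer
$q$ the position $x_0+\varphi+(q_\rho-q)p$, with the weight of $\rho$, provided
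that this position is at least $x$. Equivalently, it contributes exactly when
\begin{equation}\label{eq:layer}
  (q_\rho,-s_\rho)\ \ge\ (q,-\varphi)\quad\text{lexicographically.}
\end{equation}
From such a position, $qp+\theta_\rho-\varphi>p$ letters of the extension
remain. Distinct maximal fragments with period $p$ overlap in fewer than $p$
letters, so no position is contributed twice.

\begin{lemma}\label{lm:persummary}
Let $D$ be periodic at stage $i$, with base $A$. Let $\varphi$ be the position of
its start modulo $p$, measured from the start of a copy of $A$. Then
$Y_{A,\varphi}$ is a summary of $D$.
\end{lemma}

\begin{proof}
Every occurrence $j$ of $D$ lies in the extension of a long block with base $A$.
It has phase $\varphi$, and at least $L_i-\alpha\ge3p$ letters of the extension
remain. Let this block start at $a$ and be registered at stage $i'\ge i$. No
other registered block can contribute $j$ to $Y_{A,\varphi}$.

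The block is shorter than $L_{i'+1}/2$. By Lemma~\ref{lm:extension}, the window
of radius $R_{i'}$ around $a$ covers both the extension and
$T[j-1..j+L_{i+1})$. Hence the whole class of $a$, shifted by $j-a$, lies in the
same set $O(c,E)$ as $j$. Such shifted classes partition $O(c,E)$. From each of
them, $Y_{A,\varphi}$ contains exactly the two extreme members, with total
weight equal to the size of the class.
\end{proof}

\begin{lemma}\label{lm:periodic}
In $\bigO(\delta\log^2n)$ expected time we can compute the sorted lists of
switches of all sets $Y=Y_{A,\varphi}$, with their offsets and preceding
letters. Their total expected length is $\bigO(\delta\log n)$. Afterwards, if
$Y$ is the summary of a periodic string $D$, we can evaluate $\rank_Y(Z)$ in
$\bigO(\log n)$ time for fragments $Z$ starting with $D$.
\end{lemma}

\begin{proof}
All suffixes in $Y_{A,\varphi}$ follow the same infinite word $U$ of period $p$
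until the end of their extension. Call $\rho=T[x..y)$ \emph{low} if
$T[y]<T[y-p]$, and \emph{high} otherwise. Elements of low extensions are smaller
than $U$ and are ordered by $(q,\theta_\rho,T[y..n])$. Elements of high
extensions are larger than $U$ and are ordered by $(-q,-\theta_\rho,T[y..n])$.

We treat the two kinds separately. Within a layer, the order of the extensions
depends on neither $q$ nor $\varphi$. By \eqref{eq:layer}, the extensions that
are present in a layer are selected by a threshold in one fixed order. So a
single persistent tree gives prefix weights, predecessors, and successors within
any layer in $\bigO(\log n)$ time. The total weight of the layers below $q$ is
\[
  \sum_\rho w_\rho\bigl(\min(q_\rho,q)-2\bigr)
  \;+\sum_{\rho\,:\,q_\rho<q,\ s_\rho\le\varphi}w_\rho ,
\]
where $w_\rho$ is the weight of $\rho$. The first sum is obtained from prefix
sums in the order of $q_\rho$. The second is obtained from another persistent
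tree. The nonempty layers form an interval starting at $2$, whose upper end
follows from the maximum of $(q_\rho,-s_\rho)$. Thus we can find the prefix
weight and both neighbors of any element of $Y_{A,\varphi}$ in $\bigO(\log n)$
time.

To evaluate $\rank_Y(Z)$, compare $Z$ with its shift by $p$. If $Z$ is a prefix
of $U$, the smaller elements are the low ones with fewer than $|Z|$ letters of
their extension remaining. Otherwise the place where $Z$ leaves $U$ and the rest
of $Z$ give a search key in one of the two orders above.

Finally, all elements of $Y_{A,\varphi}$ are preceded by the same letter, except
those at the very start of their extension. So every switch involves such a
start. Each listed extension $\rho$ has one start, and it belongs to
$Y_{A,s_\rho}$. We find its neighbors and its prefix weight in $\bigO(\log n)$
time. We then sort the resulting switches and remove duplicates.
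\end{proof}

\subsection{Putting Things Together}

\begin{theorem}\label{thm:main}
Given an LZ77-like parsing of $T[1..n]$ with $s$ phrases, the records of all run
boundaries, and hence the RLBWT, can be computed in
$\bigO(s\log n+\delta\log^2 n)$ expected time.
\end{theorem}

\begin{proof}
We first apply Lemmas~\ref{lm:build}, \ref{lm:load}, \ref{lm:samples},
and~\ref{lm:periodic}. We then apply Lemma~\ref{lm:sweep} at every stage. All of
this fits in the claimed time. We also add the suffixes that appear in periodic
switches to the collection of Theorem~\ref{thm:strings}. The longest common
prefix of any two suffixes on one list of switches is now available in constant
time. For the lists of Section~\ref{sec:anchored}, it is $d$ plus that of the two
sampled suffixes.

We run the stages $i=0,\dots,I-1$. The input of stage $i$ is the list of all
left-special strings $D$ of length $L_i$, each given by one occurrence and by
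$\beg(D)$. For $i=0$, this is the empty string, with $\beg=0$. For each $D$ we
find its type, its summary $Y$, and $\rank_Y(D)$. By binary search, we find the
contiguous sublist of switches whose two suffixes start with $D$. This takes
$\bigO(\log n)$ time.

We then scan the sublist. A switch $(u,u')$ with $\lcp(u,u')<L_{i+1}$ yields a
record in constant time, by Lemma~\ref{lm:switch}(a). Any other switch
identifies a left-special child $E=T[u..u+L_{i+1})$. The switches of one child
are consecutive, so we recognize repetitions in constant time. For each new
child, we compute $\beg(E)$ by \eqref{eq:beg} in $\bigO(\log n)$ time and pass it
to stage $i+1$.

Prefixes of left-special strings are left-special. By
Lemma~\ref{lm:switch}(b), stage $i+1$ therefore receives the correct input. For
a run boundary $t$ with $L_i\le\LCP[t]<L_{i+1}$, the two adjacent suffixes share
a left-special prefix of length $L_i$. So every record is produced exactly once.

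By Lemma~\ref{lm:special}, the logarithmic-time steps cost
$\bigO(\delta\log n)$ per stage in expectation. Within a stage, different
strings $D$ scan disjoint sublists. The scans thus cost at most the total length
of the lists available at that stage. By Lemmas~\ref{lm:sweep}
and~\ref{lm:periodic}, this is also $\bigO(\delta\log n)$ in expectation.

Finally, we sort the records by $t$ using radix sort with base $r$. This takes
$\bigO(r\log n/\log r)$ time, which is $\bigO(\delta\log^2 n)$ by
Theorem~\ref{thm:r}.

We have assumed that the time bounds of Theorem~\ref{thm:strings} are met, which
happens with high probability. By Markov's inequality, one execution finishes
within a constant multiple of the claimed time with probability at least $3/4$.
Restarting with fresh randomness and doubling time budgets gives the bound in
expectation.
\end{proof}

For the LZ77 parsing we have $s=z=\bigO(\delta\log n)$, so the time is
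$\bigO(\delta\log^2n)$. By Theorem~\ref{thm:r}, this is optimal in the worst case
for $n^\epsilon\le\delta\le n^{1-\epsilon}$.

\section{Construction of PLCP and the $r$-Index}

The records contain $\SA[t]$ and $\LCP[t]$ for every run boundary $t$. We add
$\SA[1]=n$, whose LCP value is $0$, and radix sort by text position, as above.
This gives the irreducible LCP values in text order. They represent the PLCP
array, because between them its entries decrease by one per position.

The $r$-index~\cite{GNP} consists of the RLBWT, the suffix array values at both
ends of every run, and predecessor structures on $\bigO(r)$ keys. It finds the
$\mathit{occ}$ occurrences of a pattern $P$ in
$\bigO((|P|+\mathit{occ})\log\log n)$ time. The only value that we still lack is
$\SA[n]$, which is the largest element of $X_0$. The keys are sorted by radix
sort. Predecessor structures on sorted keys with $\bigO(\log\log n)$ query time
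are built in linear expected time. This completes the proof of
Theorem~\ref{thm:intro}.

Ellert~\cite{Ellert} computes an LZ77-like parsing with at most $3z$ phrases from
the packed text in $\bigO(n/\log_\sigma n)$ time. The packed BWT and the
$2n$-bit encoding of PLCP each consist of $\bigO(r)$ runs of equal symbols, so
they can be written out in $\bigO(n/\log_\sigma n+r)$ time. We obtain the
following result.

\begin{corollary}
Given a text of length $n$ over an alphabet of size $\sigma\le n$, packed into
$\bigO(n/\log_\sigma n)$ words, we can compute its BWT, its succinct PLCP array,
and its $r$-index in $\bigO(n/\log_\sigma n+\delta\log^2n)$ expected time.
\end{corollary}

\section{Solutions to Textbook Problems}

Kempa~\cite{Kempa} observed that two classical statistics of a text need only
its irreducible LCP values. The length of the longest repeated substring is the
largest of these values. The number of distinct substrings is $n(n+1)/2$ minus
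the sum of all LCP values. In text order, this sum splits into $r$ arithmetic
progressions. Theorem~\ref{thm:intro} thus gives the following.

\begin{corollary}
Given the LZ77 parsing of a text, we can find a longest repeated substring and
count the distinct substrings in $\bigO(\delta\log^2 n)$ expected time.
\end{corollary}

\section{Concluding Remarks}

Our bound is optimal as a worst-case function of $n$ and $\delta$, in the range
$n^\epsilon\le\delta\le n^{1-\epsilon}$. We do not claim optimality for every
text, or as a function of $z$. In particular, we leave open whether
$\bigO(r+z\log n)$ time is possible. The algorithm is randomized, and we have
not tried to make its working space smaller than its running time. It also gives
no improvement for incompressible texts, to which the reductions
of~\cite{KK19,KK25} apply.

\end{document}
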